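\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\defi}[1]{{\bf #1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Correlated sampling and a cube-root law for repeated non-local games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum correlated sampling is possible in any von Neumann algebra with separable predual, with error $\delta^{1/3}$, and that this exponent is optimal. We deduce that $q$ bits of communication raise the expected proportion of wins in $n$ parallel games by $O((q/n)^{1/3})$, again with the optimal exponent, and we obtain a concentration theorem for commuting strategies. We also show that Hoeffding's inequality fails for entangled players: they can exceed the value of a game by an amount of order $n^{-1/3}$ with high probability.
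\end{abstract}
\maketitle

If a game is played $n$ times independently, the proportion of wins exceeds its value by $\varepsilon$ with probability at most $e^{-2\varepsilon^2n}$. This note studies what is left of that bound when the copies are played in parallel by entangled players. We first fix the terminology.

A \defi{game} $\cG=(X,\nu,A,D)$ consists of finite sets $X,A$ with $|A|\geq2$, a probability measure $\nu$ on $X\times X$, and a function $D\colon X^2\times A^2\to\{0,1\}$. A \defi{commuting strategy} is a family $\cP_{x,y}(a,b)=\langle p^x_a\tilde p^y_b\xi,\xi\rangle$, where $\xi\in\cH$ is a unit vector and $(p^x_a)_a\subset\cM$, $(\tilde p^y_b)_b\subset\cM'$ are PVMs, for some von Neumann algebra $\cM\subset B(\cH)$. Allowing POVMs gives the same families \cite{Fritz}. The supremum of $\int\sum_{a,b}D(x,y,a,b)\cP_{x,y}(a,b)\,d\nu$ is the \defi{commuting value} $\omega_{qc}(\cG)$. Restricting to finite-dimensional $\cH$ gives the \defi{entangled value} $\omega_q(\cG)\leq\omega_{qc}(\cG)$.

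In the \defi{repeated game} $\cG^n$, the players receive the two halves of $n$ independent pairs of questions, and each returns an element of $A^n$. We write $S\in[0,1]$ for the proportion of coordinates that they win. Throughout, $c$ and $C$ denote positive universal constants, and the constants in $\lesssim$ and $O(\cdot)$ are universal.

For two non-signalling players, an excess $\varepsilon$ over the value has probability at most $e^{-c\varepsilon^2n}$ \cite{LW}. The known counterexamples to strong parallel repetition \cite{Raz11,KR} also stop at the exponent $2$. One might therefore expect Gaussian concentration for entangled players, at least when $A$ is bounded. This is false.

\begin{theorem}\label{thm:failure}
For every small enough $\varepsilon>0$, there are a game $\cG$ with $|A|=4$, an integer $n\geq c\varepsilon^{-3}$ and a finite-dimensional strategy for $\cG^n$ such that
\[\Pr\big(S\geq\omega_{qc}(\cG)+\varepsilon\big)\geq\tfrac9{10}.\]
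\end{theorem}

By playing independent blocks, we see that a bound $\exp(-c\varepsilon^\theta n)$ valid for all these games requires $\theta\geq3$. The next result comes within $\frac12$ of this exponent.

\begin{theorem}\label{thm:concentration}
For every game $\cG$, every $\varepsilon\in(0,1)$ and every commuting strategy for $\cG^n$,
\[\Pr\big(S\geq\omega_{qc}(\cG)+\varepsilon\big)\leq\exp\Big(-\frac{c\,\varepsilon^{7/2}n}{\log|A|}\Big).\]
For finite-dimensional strategies, $\omega_{qc}$ can be replaced by $\omega_q$.
\end{theorem}

When the advantage comes from communication, we can determine the exponent exactly. In the next statement the players may use any number of rounds, and qubits can replace bits by teleportation.

\begin{theorem}\label{thm:communication}
If commuting players exchange $q$ bits while playing $\cG^n$, then
\[\E S\leq\omega_{qc}(\cG)+C(q/n)^{1/3}.\]
The same holds with $\omega_q$ for finite-dimensional players. The exponent $\frac13$ is optimal: for the game $\cG$ and the integer $n$ of Theorem~\ref{thm:failure}, finite-dimensional players achieve $\E S\geq\omega_{qc}(\cG)+\varepsilon$ with $O(\log^2(1/\varepsilon))$ bits.
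\end{theorem}

All three theorems come from a statement about von Neumann algebras. Commuting strategies are exactly the families $\langle p^x_a\,h\,q^y_b,h\rangle$, where $h$ is a unit vector in Haagerup's space $L_2(\cM)$ and $p^x,q^y$ are POVMs in $\cM$ (see the proof of \cite[Theorem 2.1]{MdlS}). One can take $\cM$ with separable predual, and finite-dimensional for finite-dimensional strategies. \defi{Correlated sampling} asks for a strategy when the vector depends on the questions, and the two players only know nearby versions of it.

\begin{theorem}\label{thm:sampling}
Let $\cM$ be a von Neumann algebra with separable predual, and let $\delta\in(0,1]$. For $x,y\in X$, let $p^x,q^y$ be POVMs in $\cM$ and let $h_x,k_y\in L_2(\cM)$ be unit vectors with $\int\|h_x-k_y\|^2d\nu(x,y)\leq\delta$. Then there is a commuting strategy $\cP$, finite-dimensional if $\cM$ is, such that
\[\int\sum_{a,b}\big|\cP_{x,y}(a,b)-\langle p^x_a\,h_x\,q^y_b,h_x\rangle\big|\,d\nu(x,y)\lesssim\delta^{1/3}.\]
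The exponent $\frac13$ is optimal, already for matrix algebras and $|A|=4$.
\end{theorem}

For abelian $\cM$, classical correlated sampling \cite{Hol} gives the error $\delta^{1/2}$. The loss here has a geometric cause. A state that is slightly non-tracial has a preferred direction, and the players can only make this direction follow the questions by rotating their measurements along with it. We construct a game that charges for this rotation at first order.

Classical parallel repetition and concentration are due to Raz \cite{Raz98} and Rao \cite{Rao}. Exponential decay of $\Pr(S=1)$ for all finite-dimensional entangled games was proved in \cite{OAIa}; see \cite{Ant} for another proof. Song \cite{Song} and Jain \cite{Jain} obtained a cubic rate for that event, which we do not improve. Song's argument gives the exponent $\frac14$ where we have $\frac13$. From it, \cite{OAIb} derives the finite-dimensional case of Theorem~\ref{thm:concentration} with $\varepsilon^5$ in place of $\varepsilon^{7/2}$, and \cite{Jain} gains a factor $(1-\omega_q)^{-2}$ on this. For commuting strategies, Lin \cite{Lin25} treated anchored games. We do not know the optimal exponent in Theorem~\ref{thm:concentration}, beyond the fact that it lies in $[3,\frac72]$.

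\section{Correlated sampling}\label{sec:sampling}

We use the core $(c(\cM),\tau,\theta)$ as presented in \cite{MdlS}, and need two facts about it. First, if $h\in L_2(\cM)$ and $z\in c(\cM)_+$ satisfies $\int\theta_s(z)ds=\lambda1$, then $\tau(zh^*h)=\lambda\|h\|^2$. Second, by \cite[Proposition 1.5]{MdlS}, for $k,k'\in L_2(\cM)^+$ there is a finite measure $\mu$ on $[0,1]$ such that
\begin{equation}\label{eq:mu}
\tau(f(k)g(k'))=\int_0^1\int_0^\infty f\Big(\frac\lambda{\sqrt r}\Big)g\Big(\frac{1-\lambda}{\sqrt r}\Big)dr\,d\mu(\lambda)
\end{equation}
for all Borel $f,g\geq0$ with $f(0)g(0)=0$. These facts reduce our problem to the tracial case. Lin \cite{Lin23} obtained a related reduction by another method.

\begin{lemma}\label{lem:core}
There are isometries $V_T\colon L_2(\cM)\to L_2(c(\cM),\tau)$, commuting with left multiplication by $\cM$, such that $\|V_T(hq)-V_T(h)q\|\to0$ as $T\to\infty$, for all $h\in L_2(\cM)$ and $q\in\cM$.
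\end{lemma}
\begin{proof}
Choose $k\in L_2(\cM)^+$ with full support, and let $\chi$ be the indicator function of $(1,e^T]$. Since $\theta_s(k)=e^{-s/2}k$, we have $\int\theta_s(\chi(k))ds=2T$. So $V_Th=(2T)^{-1/2}h\chi(k)$ is an isometry. As $\cM k$ is dense, it is enough to consider $h=k$ and $q$ unitary. With $k'=qkq^*$, formula \eqref{eq:mu} gives
\[\|V_T(kq)-V_T(k)q\|^2=\frac{\|k(\chi(k')-\chi(k))\|^2}{2T}\leq2\int\lambda^2\min\Big(1,\frac1T\Big|\log\frac\lambda{1-\lambda}\Big|\Big)d\mu(\lambda).\]
Both $k$ and $k'$ have full support, so $\mu(\{0,1\})=0$. We conclude by dominated convergence.
\end{proof}

Now let $\cN$ be a von Neumann algebra with a finite faithful normal trace $\tau$. Let $h_x,k_y\in L_2(\cN,\tau)$ be unit vectors whose moduli have finite spectrum. Write the polar and spectral decompositions as $h_x=u_x\sum_\alpha\alpha e^x_\alpha$ and $|k_y|=\sum_\beta\beta f^y_\beta$. For $\sigma\in(0,1]$, put
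\begin{equation}\label{eq:m}
m_{x,y}=u_x\sum_{\alpha,\beta>0}\sqrt{\alpha\beta}\,\exp\Big(-\frac{\log^2(\alpha/\beta)}{8\sigma^2}\Big)e^x_\alpha f^y_\beta .
\end{equation}
Since $\sqrt{\alpha\beta}\,|\log(\alpha/\beta)|\leq|\alpha-\beta|$, the coefficient of $e^x_\alpha f^y_\beta$ differs from $\alpha$ by at most $2|\alpha-\beta|/\sigma$. This also holds when $\alpha\beta=0$. The vectors $e^x_\alpha f^y_\beta$ are pairwise orthogonal, so
\begin{equation}\label{eq:mclose}
\|m_{x,y}-h_x\|\leq\frac2\sigma\big\||h_x|-|k_y|\big\|\leq\frac3\sigma\|h_x-k_y\|.
\end{equation}
The last step is the Araki--Yamagami inequality $\||h|-|k|\|\leq\sqrt2\|h-k\|$. It holds for any trace, because the modulus is $1$-Lipschitz on the self-adjoint part of $L_2(M_2(\cN))$.

The next lemma is a form of the sampler of Dinur, Steurer and Vidick \cite{DSV}. The use of smooth logarithmic labels is an idea of Song \cite{Song}.

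\begin{lemma}\label{lem:sampler}
Let $p^x,q^y$ be POVMs in $\cN$. There is a commuting strategy, finite-dimensional if $\cN$ is, in which each player outputs an index and an answer, and such that on questions $(x,y)$
\[\Pr(\text{equal indices, answers }a,b)=\lambda_{x,y}\langle p^x_am_{x,y}q^y_b,m_{x,y}\rangle,\qquad\lambda_{x,y}\geq\frac1{2e^{2\sigma^2}-\|m_{x,y}\|^2}.\]
\end{lemma}
\begin{proof}
Let $g_\alpha\in L_2(\R)$ be the square root of the Gaussian density with mean $\log\alpha$ and variance $\sigma^2$. Let $\cL$ be the span of $g_1$ and of the $g_\alpha$, for the finitely many nonzero eigenvalues that occur. Let $T$ be the compression to $\cL$ of multiplication by $e^{t-\sigma^2/2}$. Gaussian integration shows that $\langle Tg_\alpha,g_\beta\rangle$ is the coefficient in \eqref{eq:m}, and that $\|Tg_\alpha\|^2\leq e^{\sigma^2}\alpha^2$.

In $(\cN\otimes B(\cL),\tau\otimes\Tr)$, consider $\Theta=1\otimes T$ and the partial isometries
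\[K_x=\sum_{\alpha>0}u_xe^x_\alpha\otimes|g_1\rangle\langle g_\alpha|,\qquad L_y=\sum_{\beta>0}f^y_\beta\otimes|g_\beta\rangle\langle g_1|.\]
Then $K_x\Theta L_y=m_{x,y}\otimes|g_1\rangle\langle g_1|$, and both $\|K_x\Theta\|^2$ and $\|\Theta L_y\|^2$ are at most $e^{\sigma^2}$.

The players share $\ell$ copies of $\Theta/\|\Theta\|$. On each copy, the first player measures $(K_x^*p^x_aK_x)_a$ on the left and the second measures $(L_yq^y_bL_y^*)_b$ on the right. Both families are completed to POVMs by a failure outcome. Each player outputs the index and outcome of their first copy that does not fail. A player who always fails outputs an index that the other never uses.

On one copy, both players fail with probability $1-z/\|\Theta\|^2$, where
\[z=\|K_x\Theta\|^2+\|\Theta L_y\|^2-\|m_{x,y}\|^2\leq2e^{\sigma^2}-\|m_{x,y}\|^2 .\]
Note that $z\geq\|K_x\Theta\|^2>0$. Summing a geometric series gives the formula with $\lambda_{x,y}=z^{-1}(1-(1-z/\|\Theta\|^2)^\ell)$. It remains to take $\ell$ large.
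\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:sampling}]
We may assume that we are in the setting of Lemma~\ref{lem:sampler}. This is clear if $\cM$ is finite-dimensional. In general, apply $V_T$ with $T$ large to all the vectors. Approximate the results by unit vectors whose moduli have finite spectrum and which lie in a corner $\cN=e\,c(\cM)e$ with $\tau(e)<\infty$. Finally, compress the POVMs by $e$. These steps change the distances and the correlations by arbitrarily small amounts.

Put $d=\|m_{x,y}-h_x\|$. The law $\cP_{x,y}$ of the answers in Lemma~\ref{lem:sampler} dominates the measure
\[(a,b)\mapsto\frac{\langle p^x_am_{x,y}q^y_b,m_{x,y}\rangle}{2e^{2\sigma^2}-\|m_{x,y}\|^2}.\]
This measure is at $\ell_1$-distance $O(\sigma^2+d)$ from the probability measure $\langle p^x_ah_xq^y_b,h_x\rangle$. Hence so is $\cP_{x,y}$. By \eqref{eq:mclose}, the average distance is $O(\sigma^2+\sqrt\delta/\sigma)$. We take $\sigma=\delta^{1/6}$.
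\end{proof}

Optimality will be proved in Section~\ref{sec:game}.

\section{Applications to repeated games}\label{sec:repetition}

In this section $\omega$ stands for $\omega_{qc}(\cG)$, or for $\omega_q(\cG)$ when $\cM$ is finite-dimensional.

We use the resolvent purification of \cite[Chapter 6]{OAIa}. For $F\in\cM_+$, let $\Phi(F)$ be the column $(F(F+s)^{-1})_{s>0}$, indexed by $L_2(\R_+)$. It satisfies $\Phi(F)^*\Phi(F)=F$. If $F=\sum_aF_a$ with $F_a\geq0$, polar decomposition gives a POVM $(p_a)$ in $\cM\overline\otimes B(L_2(\R_+))$ such that
\begin{equation}\label{eq:transport}
\Phi(F)^*p_a\Phi(F)=F_a .
\end{equation}
If $\cM$ is finite-dimensional and finitely many $F$ are involved, then $L_2(\R_+)$ can be replaced by a finite-dimensional subspace. Put $\psi(t)=-t\log t$. The proof of the following lemma from \cite{OAIa} does not depend on the dimension, and we recall it.

\begin{lemma}\label{lem:resolvent}
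If $F$ is a finitely valued random element of $\cM_+$ with mean $\bar F$, then
\[\E|\Phi(F)-\Phi(\bar F)|^2\leq\psi(\bar F)-\E\psi(F).\]
\end{lemma}
\begin{proof}
Put $r=(F+s)^{-1}$, $\bar r=(\bar F+s)^{-1}$ and $\Delta=F-\bar F$. Then $Fr-\bar F\bar r=sr\Delta\bar r$ and $r=\bar r-\bar r\Delta\bar r+\bar r\Delta r\Delta\bar r$. Since $sr^2\leq r$,
\[\E|Fr-\bar F\bar r|^2\leq s\,\E\,\bar r\Delta r\Delta\bar r=s(\E r-\bar r)=\bar F\bar r-\E Fr.\]
Integrate in $s$, using $\int_0^L\frac t{t+s}ds=t\log L+\psi(t)+o(1)$ uniformly for bounded $t$.
\end{proof}

The next proposition concerns players who are allowed to abort. The telescoping argument in its proof is that of \cite{OAIb}.

\begin{proposition}\label{prop:abort}
Let $(\mathbf x,\mathbf y)$ have law $\nu^{\otimes n}$, and let $z$ be an independent finitely valued random variable. Let $(p^{z,\mathbf x}_{\mathbf a})_{\mathbf a\in A^n}$ and $(q^{z,\mathbf y}_{\mathbf b})_{\mathbf b\in A^n}$ be families in $\cM_+$, with respective sums $F\leq1$ and $G\leq1$. Let $h\in L_2(\cM)$ be a vector, of any norm, such that $\langle Fh,h\rangle\leq1$ and $\langle hG,h\rangle\leq1$ always hold. If $w=\E\langle FhG,h\rangle>0$, then
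\[\frac1w\,\E\sum_{\mathbf a,\mathbf b}\langle p^{z,\mathbf x}_{\mathbf a}hq^{z,\mathbf y}_{\mathbf b},h\rangle\,\frac1n\sum_{i=1}^nD(x_i,y_i,a_i,b_i)\leq\omega+C\Big(\frac{\log(1/w)}n\Big)^{1/3}.\]
\end{proposition}
\begin{proof}
It is enough to prove the bound $\omega+C\delta^{1/3}$ for every $\delta\in(0,1]$ with $\delta\geq\frac1n\log\frac1w$.

Let $\Omega_i=(z,x_1,\dots,x_i,y_{i+1},\dots,y_n)$, $F_i=\E[F\mid\Omega_i]$ and $G_i=\E[G\mid\Omega_i]$. Given $\Omega_i$, the strings $\mathbf x$ and $\mathbf y$ are independent. Moreover $F_{i-1}=\E[F_i\mid\Omega_{i-1}]$ and $G_i=\E[G_{i-1}\mid\Omega_i]$. Write $\xi(F,G)=\Phi(F)h\Phi(G)^*$, a vector in $L_2(\cM\overline\otimes B(L_2(\R_+)))$. By Lemma~\ref{lem:resolvent},
\begin{align*}
\E\|\xi(F_i,G_{i-1})-\xi(F_{i-1},G_{i-1})\|^2&\leq\E\langle(\psi(F_{i-1})-\psi(F_i))hG_{i-1},h\rangle\\
&=\E\langle\psi(F_{i-1})hG_{i-1},h\rangle-\E\langle\psi(F_i)hG_i,h\rangle .
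\end{align*}
On $[0,1]$ we have $0\leq\psi(t)\leq t\log\frac1w+w-t$. So the sum over $i$ is at most $\E\langle\psi(F_0)hG_0,h\rangle\leq w\log\frac1w$. Symmetrically, $\sum_i\E\|\xi(F_i,G_{i-1})-\xi(F_i,G_i)\|^2\leq w\log\frac1w$.

The variable $r=(z,x_1,\dots,x_{i-1},y_{i+1},\dots,y_n)$ is independent of $(x_i,y_i)$. The operators $F_i,G_i$ are functions of $(r,x_i)$, and $F_{i-1},G_{i-1}$ are functions of $(r,y_i)$. Setting $(x_i,y_i)=(x,y)$, define
\[\xi_{x,y}=\bigoplus_{i,r}\Big(\frac{\Pr(r)}{nw}\Big)^{1/2}\xi(F_i,G_{i-1}).\]
Define $h_x$ and $k_y$ in the same way from $\xi(F_i,G_i)$ and $\xi(F_{i-1},G_{i-1})$. We have shown that both are within $\sqrt\delta$ of $\xi_{x,y}$ in $L_2(\nu)$. Decompose $F_i$ and $G_{i-1}$ according to the $i$-th answer and apply \eqref{eq:transport}. This gives POVMs $p^x,q^y$ for which the quantity to be bounded equals
\[\int\sum_{a,b}D(x,y,a,b)\langle p^x_a\xi_{x,y}q^y_b,\xi_{x,y}\rangle\,d\nu .\]

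It remains to normalize. The probability measure on $(z,\mathbf x,\mathbf y)$ with density $\langle FhG,h\rangle/w$ has relative entropy at most $\log\frac1w$. The average of its $n$ marginals on $X\times X$ is $\|\xi_{x,y}\|^2d\nu$. By superadditivity and convexity, this average has relative entropy at most $\delta$ with respect to $\nu$. Therefore $\int(\|\xi_{x,y}\|-1)^2d\nu\leq\delta$. Normalizing $h_x$ and $k_y$ thus moves them by $O(\sqrt\delta)$ in $L_2(\nu)$, and Theorem~\ref{thm:sampling} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:communication}]
Let $z$ be uniform in $\{0,1\}^q$. Each player reads the incoming messages from $z$, and aborts if an outgoing message disagrees with $z$. Neither player aborts with probability $w=2^{-q}$. Conditionally on this event, the questions and answers have their original law. Apply Proposition~\ref{prop:abort}.
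\end{proof}

For Theorem~\ref{thm:concentration} we condition with a Chebyshev polynomial, as in the approximate ground state projections of \cite{AKLV}. It plays the role that Grover search has in the work of Chung, Wu and Yuen \cite{CWY} on free games.

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Suppose that $\Pr(S\geq\omega+\varepsilon)>e^{-k}$, where $k=c_0\varepsilon^{7/2}n/\log|A|$ and $c_0$ is a small constant. This assumption is stable under taking independent copies of the strategy, so we may assume that $n$ is even and as large as we wish. Put $d=\lceil2k/\sqrt\varepsilon\rceil$.

For $J\subset\{1,\dots,n\}$, let $S_J$ be the proportion of wins in $J$. By Hoeffding's bound for sampling without replacement, there is a set $J$ of size $n/2$ for which the event $B=\{|S_J-S|>\varepsilon/8\}$ satisfies
\[\Pr(B)\leq2e^{-\varepsilon^2n/64}\leq\min(e^{-k}/2,36^{-d}).\]
Let $f(t)=T_d(1+t-\omega-\varepsilon/2)$, where $T_d$ is the Chebyshev polynomial. The absolute values of its coefficients sum to at most $6^d$. We have $|f|\leq1$ on $[0,\omega+\varepsilon/2]$, and $f(t)\geq\frac12e^{d\sqrt\varepsilon/2}$ for $t\geq\omega+7\varepsilon/8$. Hence
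\[\E f(S_J)^2\geq e^k/8,\qquad\E\big[f(S_J)^2\,1_{S_{J^c}<\omega+\varepsilon/4}\big]\leq2 .\]
For $n$ large, it follows that
\begin{equation}\label{eq:tilted}
\E\big[f(S_J)^2S_{J^c}\big]\geq(\omega+\varepsilon/8)\,\E f(S_J)^2 .
\end{equation}

Let $z$ consist of the questions in $J$. For fixed $z$, the number $S_J$ is the scalar product of the vectors $|J|^{-1/2}(\delta_{a_j})_{j\in J}$ and $|J|^{-1/2}(D(x_j,y_j,\cdot,b_j))_{j\in J}$. Their norms are at most $1$ and $\sqrt{|A|}$. Taking weighted direct sums of tensor powers, we can write
\[f(S_J)=L\,\langle u(z,\mathbf a_J),v(z,\mathbf b_J)\rangle,\qquad L=(6\sqrt{|A|})^d,\]
with $u,v$ in the unit ball of some $\R^r$.

Write the strategy as $\langle p^{\mathbf x}_{\mathbf a}hq^{\mathbf y}_{\mathbf b},h\rangle$. Apply Proposition~\ref{prop:abort} to the coordinates in $J^c$, in the algebra $\cM\otimes(M_r(\C),\Tr)$, with the vector $h\otimes1$ and the operators
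\[\sum_{\mathbf a_J}p^{\mathbf x}_{\mathbf a}\otimes uu^*,\qquad\sum_{\mathbf b_J}q^{\mathbf y}_{\mathbf b}\otimes vv^* .\]
The hypotheses hold, and $w=L^{-2}\E f(S_J)^2\geq L^{-2}$. By \eqref{eq:tilted}, we get $\varepsilon\lesssim(d\log|A|/n)^{1/3}\lesssim c_0^{1/3}\varepsilon$. This is impossible for $c_0$ small.
\end{proof}

\section{An inequality on the orthogonal group}\label{sec:orthogonal}

We now turn to the lower bounds. Fix a small $\eta>0$ and a power of two $N\geq\eta^{-4}$. Let $K=\mathrm{SO}(N)$, with its Haar probability measure. Let $\Pi\subset\mathrm O(N)$ be the real Pauli group, formed by the signed tensor products of the matrices $1,\sigma_x,\sigma_z,\sigma_x\sigma_z$. Up to signs, $\Pi$ is an orthogonal basis of $M_N(\R)$, and its antisymmetric elements form an orthogonal basis of $\mathfrak{so}(N)$. We denote by $R$ a uniformly random antisymmetric element of $\Pi$, so that $R^2=-1$. We put $Z=\sigma_z\otimes1\otimes\dots\otimes1$.

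Given a real Hilbert space $\cH$, consider the square integrable functions $(x,g)\mapsto u_x(g)$ from $K\times\Pi$ to $\cH$ that are odd in $g$. The groups $K$ and $\Pi$ act on them by
\[(\rho(k)u)_x(g)=u_{xk}(g),\qquad(g_0u)_x(g)=u_x(g_0^{-1}g).\]
Odd functions on $\Pi$ are the restrictions of linear forms on $M_N(\R)$. So our space is $L_2(K)\otimes\R^N\otimes(\R^N\otimes\cH)$, with $\Pi$ acting on the middle factor by its defining representation. We write $u=(u_i)_{i\leq N}$ along this factor.

Let $\partial_Y$ be the derivative of $\rho$ in the direction $Y\in\mathfrak{so}(N)$, and write $\partial_{ij}$ when $Y=e_{ij}-e_{ji}$. Put $\Lambda=-\E\,\partial_R^2$ and $\mathsf D=\E\,R\partial_R$. A change of orthogonal basis in $\mathfrak{so}(N)$ gives
\[\Lambda=-\frac1{N-1}\sum_{i<j}\partial_{ij}^2,\qquad(\mathsf Du)_i=\frac1{N-1}\sum_j\partial_{ij}u_j .\]
Thus $\Lambda$ is a Casimir operator, and $P=e^{-\eta^2\Lambda}$ equals $\E\rho(b)$, where $b\in K$ follows a heat kernel law. Define
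\[\Gamma=\mathsf DP,\qquad\cE(u)=\langle u,(1-P)u\rangle=\tfrac12\E\|\rho(b)u-u\|^2,\qquad\cR(u,u')=\E\langle u,R\rho(e^{\eta R})u'\rangle .\]
The operator $\Gamma$ is self-adjoint and acts trivially on the factor $\cH$. The form $\cR$ is symmetric, because $R$ and $-R$ have the same law.

The point of the next lemma is that slowly varying functions cannot make $\cR$ much larger than $\eta$, and that they pay at order $\eta$ for not being fixed by $\Gamma$.

\begin{lemma}\label{lem:orthogonal}
\begin{enumerate}
\item We have $\E\|\rho(e^{\eta R})u-u\|^2\leq9\,\cE(u)$ for every square integrable Hilbert space valued function $u$ on $K$. Moreover $|\cR(u,u')|\leq3\|u\|\,\cE(u')^{1/2}$.
\item We have $\|\Gamma\|\lesssim1$ and $\|\Gamma Z\Gamma\|\lesssim\eta^2$.
\item If $\|u\|\leq1$, then $\cR(u,u)\leq\eta-\frac\eta2\|u-\Gamma u\|^2+O(\cE(u)+\eta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
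Write $|u|_1^2=\langle\Lambda u,u\rangle=\E\|\partial_Ru\|^2$, so that $\|\mathsf Du\|\leq|u|_1$. By the spectral theorem,
\begin{equation}\label{eq:smoothing}
\|u-Pu\|^2\leq\cE(u),\qquad\eta^2|Pu|_1^2\leq\cE(u)\leq\|u\|^2 .
\end{equation}
The first inequality in (1) follows by writing $u=(u-Pu)+Pu$. The second follows from the first, because $\E R=0$.

Let $z$ be a diagonal matrix of signs. The relations of $\mathfrak{so}(N)$ give $\sum_jz_j[\partial_{ij},\partial_{jk}]=(\Tr z-z_i-z_k)\partial_{ik}$. Therefore, for smooth $u,u'$,
\begin{align*}
(N-1)^2\langle\mathsf Du,z\mathsf Du'\rangle&=\sum_{i,j,k}z_j\langle u_i,\partial_{ij}\partial_{jk}u'_k\rangle\\
&=\sum_{i,j,k}z_j\langle\partial_{kj}u_i,\partial_{ij}u'_k\rangle+(N-1)\big(\Tr z\,\langle u,\mathsf Du'\rangle-\langle zu,\mathsf Du'\rangle-\langle\mathsf Du,zu'\rangle\big).
\end{align*}
By the Cauchy--Schwarz inequality, the last triple sum is at most $2(N-1)|u|_1|u'|_1$ in absolute value. Apply this to $Pu$ and $Pu'$. Using \eqref{eq:smoothing} and $N\geq\eta^{-4}$, we obtain
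\begin{equation}\label{eq:quadratic}
\Big|\langle\Gamma u,z\Gamma u'\rangle-\frac{\Tr z}N\langle Pu,\Gamma u'\rangle\Big|\lesssim\eta^2\|u\|\|u'\| .
\end{equation}
The choices $z=1$ and $z=Z$ give (2).

Now let $\|u\|\leq1$. By (1) and \eqref{eq:smoothing}, $\cR(u,u)=\cR(Pu,Pu)+O(\cE(u))$. The operator $\partial_R$ is skew-adjoint and commutes with $R$, and $|\sin t-t|\leq t^2$. Hence
\[\cR(Pu,Pu)=\E\langle Pu,R\sinh(\eta\partial_R)Pu\rangle=\eta\langle Pu,\Gamma u\rangle+O(\eta^2|Pu|_1^2).\]
By \eqref{eq:quadratic} with $z=1$, we have $\langle Pu,\Gamma u\rangle=\|Pu\|^2-\|Pu-\Gamma u\|^2+O(\eta^2)$. Finally $\|u-\Gamma u\|^2\leq2\|Pu-\Gamma u\|^2+2\cE(u)$, and (3) follows.
\end{proof}

\section{The game}\label{sec:game}

Consider $\pm1$-valued variables $E,Z^+,Z^-$ and $A(g)$ for $g\in\Pi$, with the convention $A(-g)=-A(g)$. Define the sign $s(g)$ by $Zg=s(g)gZ$. For each $g$, let $\Sigma_g$ be the system formed by the two equations
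\[Z^+Z^-E=1,\qquad Z^{s(g)}A(g)A(Zg)=1\]
and the six equations of a magic square \cite{Mermin}. This square has $E$ and $A(g)$ in positions $(1,1)$ and $(2,2)$, and seven new variables elsewhere. We use two standard facts about it. In any solution by involutions that commute within each equation, these two entries anticommute. Conversely, any two anticommuting self-adjoint involutions extend to such a solution after tensoring with $M_2(\C)$.

A question consists of a point of $K$ and either a variable or an equation. The answer is a value for the variable, or one of the four solutions of the equation, so four answers suffice. Let $\kappa$ be a small universal constant. The referee draws $x\in K$ and $g\in\Pi$ uniformly, draws $b$ and $R$ as in Section~\ref{sec:orthogonal}, and runs one of three tests.

\begin{itemize}
\item \defi{Consistency}, with probability $1-\kappa-\kappa\sqrt\eta$. The referee picks a random equation of $\Sigma_g$ and a random variable $W$ in it. The pair of questions is chosen uniformly among
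\[((x,\text{equation}),(x,W)),\qquad((x,W),(x,W)),\qquad((x,W),(xb,W)).\]
The two values of $W$ must agree.
\item \defi{Rotation}, with probability $\kappa$. The questions are $(x,A(g))$ and $(xe^{\eta R},A(R^{-1}g))$. The two values must agree.
\item \defi{Bias}, with probability $\kappa\sqrt\eta$. The questions are $(x,Z^{-s(g)})$ and $(x,E)$. The first value must be $+1$.
\end{itemize}

A player asked for $A(g)$ is only told $\{g,-g\}$ and answers for a fixed representative. To obtain a finite game $\cG_\eta$, we partition $K$ into finitely many Borel cells of very small diameter, and replace each point in a question by a representative of its cell. The pair of questions then determines the winning condition. In the rotation test, the labels determine $\pm R$ and the two cells determine its sign.

For a given correlation, let $\gamma^2$ be the probability of failing the consistency test. Let $\frac{1+r}2$ and $\frac{1+m}2$ be the probabilities of passing the rotation and bias tests. The probability of winning is
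\begin{equation}\label{eq:value}
\omega_0-(1-\kappa-\kappa\sqrt\eta)\gamma^2+\frac\kappa2(r+\sqrt\eta\,m),\qquad\text{where }\omega_0=1-\frac\kappa2(1+\sqrt\eta).
\end{equation}

\begin{proposition}\label{prop:soundness}
If $\kappa$ is a small enough universal constant, then $\omega_{qc}(\cG_\eta)\leq\omega_0+\frac\kappa2\eta+O(\eta^2)$.
\end{proposition}
\begin{proof}
Consider a commuting strategy, viewed as a piecewise constant strategy for the continuous game. For a variable $W$, let $W_x\in\cM$ and $W'_x\in\cM'$ be the self-adjoint unitaries that the two players measure on the question $(x,W)$. We regard $\cH$ as a real Hilbert space, so $\langle\cdot,\cdot\rangle$ now denotes the real part of the scalar product. For random vectors, $\zeta\approx\zeta'$ means $\E\|\zeta-\zeta'\|^2\lesssim\gamma^2$.

Let $\cK$ and $\cK'$ be the closures of $\cM_{sa}\xi$ and $\cM'_{sa}\xi$. Since $\cM$ and $\cM'$ commute,
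\begin{equation}\label{eq:perp}
\cK\perp i\cK',\qquad i\cK\perp\cK' .
\end{equation}

\emph{Step 1: relations.} The consistency test gives $W_x\xi\approx W'_x\xi\approx W_{xb}\xi$ for every variable of $\Sigma_g$. So a word of bounded length in the first player's observables acts on $\xi$ approximately as the reversed word in the second player's. It follows that if $U,U',V,V'$ are such words and $U\xi\approx U'\xi$, then $VUV'\xi\approx VU'V'\xi$.

The three commuting observables that the first player measures on an equation are also close on $\xi$ to the corresponding $W'_x$. Hence each equation holds approximately on $\xi$ for the $W_x$, in any order. Any fixed algebraic consequence of the equations therefore holds approximately too. In particular $E_xA_x(g)\xi\approx-A_x(g)E_x\xi$, and the same is true with $Zg$ in place of $g$.

Define four functions, odd in $g$ and of norm at most $1$, by
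\[v_x(g)=A_x(g)\xi,\quad v'_x(g)=A'_x(g)\xi,\quad w_x(g)=\tfrac12[A_x(g),E_x]\xi,\quad w'_x(g)=\tfrac12[E'_x,A'_x(g)]\xi .\]
They take values in $\cK,\cK',i\cK,i\cK'$ respectively. Put also $w^0_x(g)=E'_xv_x(g)$. We have $v\approx v'$, $w\approx w'\approx w^0$ and $\cE(v)\lesssim\gamma^2$. Furthermore
\[w^0_x(g)=A_x(g)E'_x\xi\approx A_x(g)E'_{xb}\xi=E'_{xb}v_x(g)\approx w^0_{xb}(g),\]
so $\cE(w^0)$ and $\cE(w)$ are $O(\gamma^2)$ as well.

\emph{Step 2: the rotation test.} By Lemma~\ref{lem:orthogonal}(1),
\[r=\cR(v,v')=\cR(v,v)+O(\gamma^2),\qquad\cR(w,w)=\cR(w^0,w^0)+O(\gamma^2).\]
We claim that $\cR(w^0,w^0)=\cR(v,v)+O(\gamma^2)$. Put $y=xe^{\eta R}$, $T=A_x(g)A_y(R^{-1}g)\in\cM$ and $\Delta=E'_y-E'_x\in\cM'$. By Lemma~\ref{lem:orthogonal}(1) again, $E_x\xi\approx E_y\xi$ and $\Delta\xi\approx0$. We have
\[\cR(w^0,w^0)-\cR(v,v)=\E\langle\xi,TE'_x\Delta\xi\rangle .\]
Taking adjoints and using $E'_x\Delta+\Delta E'_x=-\Delta^2$, we get
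\[2\langle\xi,TE'_x\Delta\xi\rangle=\langle(T^*-T)E'_x\xi,\Delta\xi\rangle-\langle\Delta\xi,T^*\Delta\xi\rangle .\]
By Step 1, $E_x$ approximately anticommutes with both factors of $T$. So
\[(T^*-T)E'_x\xi\approx\tfrac12\big((T^*-T)E_x+E_x(T^*-T)\big)\xi\in i\cK .\]
Since $\Delta\xi\in\cK'$, the claim follows from \eqref{eq:perp} and the Cauchy--Schwarz inequality.

Put $\beta^2=\|v-\Gamma v\|^2+\|w-\Gamma w\|^2$. Averaging Lemma~\ref{lem:orthogonal}(3) for $v$ and $w$ gives
\begin{equation}\label{eq:r}
r\leq\eta-\tfrac14\eta\beta^2+C(\gamma^2+\eta^2).
\end{equation}

\emph{Step 3: the bias test.} Let $Y=Z_x^{-s(g)}$, and let $Y'$ be the corresponding observable of the second player. Thus $m=\E\langle\xi,Y\xi\rangle$. We first observe that if $U\in\cM$ is a random unitary with $U\xi\approx Y\xi$, then $\E\langle\xi,U\xi\rangle=m+O(\gamma^2)$. Indeed, the vector $\zeta=(YU-1)\xi$ satisfies $\zeta\approx0$. Since $YU$ is a unitary commuting with $Y'$,
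\[\langle\xi,(U-Y)\xi\rangle=\langle Y\xi,\zeta\rangle=\langle(Y-Y')\xi,\zeta\rangle-\tfrac12\langle\zeta,Y'\zeta\rangle .\]
By Step 1, this observation applies to $U=A_x(g)A_x(Zg)E_x$ and to $U=-A_x(g)E_xA_x(Zg)$. Averaging the two gives
\[m=\langle v,Zw\rangle+O(\gamma^2).\]
The operators $\Gamma$ and $Z$ act trivially on $\cH$, so they preserve the functions with values in a given closed real subspace. By \eqref{eq:perp},
\[\langle v,Zw\rangle=\langle v-\Gamma v,Z(w-w')\rangle+\langle\Gamma(v-v'),Z(w-\Gamma w)\rangle+\langle\Gamma v,Z\Gamma w\rangle .\]
Lemma~\ref{lem:orthogonal}(2) then yields
\begin{equation}\label{eq:bias}
m\leq C(\gamma\beta+\gamma^2+\eta^2).
\end{equation}

Since $C\sqrt\eta\,\gamma\beta\leq\frac14\eta\beta^2+C^2\gamma^2$, inequalities \eqref{eq:r} and \eqref{eq:bias} give $r+\sqrt\eta\,m\leq\eta+O(\gamma^2+\eta^2)$. The constant does not depend on $\kappa$. For $\kappa$ small, the term in $\gamma^2$ is absorbed in \eqref{eq:value}.
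\end{proof}

We fix such a $\kappa$. A state that depends very weakly on the questions does strictly better.

\begin{proposition}\label{prop:ideal}
There is a universal $c_1>0$ with the following property. For $\eta$ small and $\varepsilon=c_1\eta$, there are positive invertible unit vectors $h_x\in L_2(M_{4N}(\C),\tau)$, $x\in K$, and PVMs in $M_{4N}(\C)$ indexed by the questions, such that:
\begin{enumerate}
\item if $x,y\in K$ are the points in the two questions, then $\|h_x-h_y\|^2\lesssim\eta$ and $\E\|h_x-h_y\|^2\lesssim\eta^3$;
\item the correlation $\langle p_ah_xq_b,h_x\rangle$, where $p,q$ are the PVMs of the two questions, wins $\cG_\eta$ with probability at least $\omega_{qc}(\cG_\eta)+2\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $\tau$ is the normalized trace. Everything below is continuous in $x$, so we may compute in the continuous game and then choose the cells small enough. The block matrices
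\[E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z^\pm=\begin{pmatrix}Z&0\\0&\pm Z\end{pmatrix},\qquad A(g)=\begin{pmatrix}0&g\\g^{-1}&0\end{pmatrix}\]
extend, after tensoring with $M_2(\C)$, to an operator solution of all the systems $\Sigma_g$. At the point $x$, both players use the conjugate of this solution by $\mathrm{diag}(x,1)\otimes1$. For $0<t\leq\sqrt\eta$, put
\[h_x=(1+t^2/2)^{-1/2}\big(1+t\,\mathrm{diag}(xZx^{-1},0)\otimes1\big).\]
The operator $\Lambda$ acts as the identity in the defining representation, so $\E b=e^{-\eta^2}1$. Thus $\E\|x-y\|^2\lesssim\eta^2$ in normalized Hilbert--Schmidt norm, for each test. Since $\|h_x-h_y\|\lesssim t\|x-y\|$, we get (1).

With the vector $1$, the consistency test fails with probability $O(\eta^2)$. A failure probability is the squared norm of a projection of the vector, and $\|h_x-1\|\lesssim t$. Hence $\gamma^2\lesssim t^2+\eta^2$.

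For $y=xe^{\eta R}$ we have $A_y(R^{-1}g)=\cos\eta\,A_x(R^{-1}g)+\sin\eta\,A_x(g)$. The first term is odd in $R$, so
\[r=\sin\eta\;\E\,\tau(h_xA_x(g)h_xA_x(g))=\sin\eta\,(1-O(t^2)).\]
Finally $m=t/(1+t^2/2)\geq t/2$. By \eqref{eq:value}, the probability of winning is at least
\[\omega_0+\frac\kappa2\eta+\frac\kappa4t\sqrt\eta-C(t^2+\eta^2).\]
Take for $t$ a small constant multiple of $\sqrt\eta$ and compare with Proposition~\ref{prop:soundness}.
\end{proof}

The correlation in Proposition~\ref{prop:ideal} is at distance at least $2\varepsilon$ from every commuting strategy, and it satisfies the hypothesis of Theorem~\ref{thm:sampling} with $\delta=O(\varepsilon^3)$. This proves the optimality assertion of that theorem.

For the two remaining proofs, we follow the scheme of Raz \cite{Raz11} and sample for all the coordinates at once. Let $n=\lfloor c_2\eta^{-3}\rfloor$, where $c_2$ is a small constant. Put $h_{\mathbf x}=\bigotimes_ih_{x_i}$ and $d_i=\|h_{x_i}-h_{y_i}\|$. Since $\langle h_{x_i},h_{y_i}\rangle\in[0,1]$,
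\begin{equation}\label{eq:product}
\|h_{\mathbf x}-h_{\mathbf y}\|^2\leq\sum_id_i^2,\qquad\E\sum_id_i^2\lesssim c_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
For the product correlation defined by $h_{\mathbf x}$, the $n$ coordinates are won independently, each with probability at least $\omega_{qc}(\cG_\eta)+2\varepsilon$. By Chebyshev's inequality, $S<\omega_{qc}(\cG_\eta)+\varepsilon$ has probability at most $1/(4\varepsilon^2n)$, which tends to $0$ with $\eta$. By \eqref{eq:product} and Theorem~\ref{thm:sampling}, this correlation is within $O(c_2^{1/3})$ of a finite-dimensional strategy for $\cG_\eta^n$. We choose $c_2$ so that this error is at most $\frac1{20}$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:communication}]
We use Lemma~\ref{lem:sampler} with $\sigma=1$ for the vectors $h_{\mathbf x},h_{\mathbf y}$ and the product PVMs. The $d_i^2$ are independent and $O(\eta)$. If $c_2$ is small, \eqref{eq:product} and the Chernoff bound show that $\sum_id_i^2\leq\frac1{36}$ outside an event of probability $e^{-c/\eta}$. For such questions \eqref{eq:mclose} gives $\|m_{\mathbf x,\mathbf y}\|\geq\frac12$, so the two indices agree with probability bounded below.

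The players run the sampler $O(\log\frac1\eta)$ times independently. They compare each pair of indices by a random hash of $O(\log\frac1\eta)$ bits, and use the answers of the first run in which the hashes agree. Up to an error $O(\eta^2)$, the answers then have the law given by the unit vector $m_{\mathbf x,\mathbf y}/\|m_{\mathbf x,\mathbf y}\|$.

It remains to examine one coordinate of this vector. If $s$ is a centered Gaussian variable of variance $\frac14$, formula \eqref{eq:m} reads
\[m_{\mathbf x,\mathbf y}=\E_s\bigotimes_jh_{x_j}^{1/2+is}h_{y_j}^{1/2-is}.\]
Each factor has norm at most $1$. The $j$-th factor is within $(1+|s|)d_j$ of $h_{x_j}$, because $|\alpha^{1/2+is}\beta^{1/2-is}-\alpha|\leq(1+|s|)|\alpha-\beta|$. So $m_{\mathbf x,\mathbf y}$ is within $O(d_j)$ of the tensor product of $h_{x_j}$ with a vector on the other coordinates. The law of the $j$-th pair of answers is therefore within $O(d_j)$ of the one in Proposition~\ref{prop:ideal}. Since $\E d_j\lesssim\eta^{3/2}$, we conclude that, for $\eta$ small,
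\[\E S\geq\omega_{qc}(\cG_\eta)+2\varepsilon-O(\eta^{3/2})\geq\omega_{qc}(\cG_\eta)+\varepsilon.\qedhere\]
\end{proof}

\end{document}
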